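\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\PP}{{\cal P}}
\newcommand{\dd}{{\rm d}}
\begin{document}

\title{Doublon production in a tilted Mott insulator: exact multi-level Landau-Zener probabilities and the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the doublons produced when a one-dimensional Mott insulator is tilted through the first resonance at a constant rate. For the six-site ring the multi-level Landau-Zener problem is solved in closed form. For the infinite lattice we prove that the doublon density is analytic in the inverse rate, calculate its expansion exactly through the sixth order, and show that the expansion can be rearranged to converge at every rate. We also bound the finite-size error and give a lower bound on the density of defects left by a slow sweep.
\end{abstract}
\maketitle

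\section{Introduction}

A Mott insulator (MI) of cold atoms responds resonantly to a tilt when the potential drop per site matches the interaction energy \cite{Grei02}. Sachdev, Sengupta, and Girvin \cite{Sach02} described this resonance by a chain of doublon-hole pairs with nearest-neighbor exclusion and predicted an Ising transition to a density wave. The resonant dynamics was observed in optical lattices \cite{Simo11,Mein13}, and the same constrained chain is now routinely swept through its transition in arrays of Rydberg atoms \cite{Bern17,Kees19}.

Kolovsky and Maksimov \cite{KM} treated the linear sweep as multi-level Landau-Zener (LZ) tunneling. They characterized it by the fraction $\PP$ of missing doublons, which depends on the hopping $J$ and the sweeping rate $\nu$ through $x=\pi J^2/\nu$. For fast sweeps they gave, in this notation, $\PP=e^{-x}$. For slow sweeps of a finite ring they found an exponential law with an undetermined constant. For slow sweeps of the infinite lattice they proposed the heuristic estimate $\PP\sim\nu$, whereas Kibble-Zurek scaling and numerical data point to $\nu^{1/2}$ \cite{Kolo12}. Effective two-level descriptions of finite Rydberg chains were later studied in Ref.~\cite{Tzor21}.

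Exact results are scarce, because all diabatic levels of this problem cross at one point. For such crossings one knows the survival probability of an extreme level \cite{Brun93,Shyt04}; the solutions of the three-level, bow-tie, and several other special models \cite{Carr86,Ostr97,Li17}; and, for distinct slopes, all probabilities through the fourth order in the coupling \cite{Hu24}, which corresponds to $x^2$. Already for five levels the known constraints on the scattering matrix can leave unknown functions, which have been fitted to numerical data \cite{Hu23}.

In this paper we reduce rings of up to seven sites to a two-level problem on a finite interval. For six sites, the main example of Ref.~\cite{KM}, this problem turns out to be solvable, which gives $\PP$ at every rate, Eq.~(\ref{P6}). We then prove that short rings determine the infinite lattice. This yields the exact expansion (\ref{series}) through $x^6$, a series (\ref{global}) that converges at every rate, and the lower bound (\ref{slow}).

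\section{The model and basic definitions}

We start from the Bose-Hubbard chain at unit filling,
\begin{align}
H_{BH}={}&-\frac{J}{2}\sum_l(a^\dagger_{l+1}a_l+h.c.)\notag\\
&+\frac{U}{2}\sum_l n_l(n_l-1)+F\sum_l l\,n_l \;.
\label{BH}
\end{align}
For $J,|F-U|\ll U$ it reduces to the resonant subspace \cite{Sach02,KM}. There each bond is either empty, $m_l=0$, or carries a doublon-hole pair, $m_l=1$, and adjacent bonds are never both occupied. From now on the bonds are called sites, and they form a ring of length $L\ge3$. Let
\begin{gather*}
d_l^\dagger=(1-m_{l-1})\,\sigma_l^+\,(1-m_{l+1}) \;,\qquad N=\sum_l m_l \;,\\
V_+=V_-^\dagger=\sum_l d_l^\dagger \;,\qquad V=V_++V_- \;.
\end{gather*}
The resonant Hamiltonian is $(U-F)N-JV/\sqrt2$. With $F=U+\nu t$ and $s=\sqrt{\nu}\,t$ we have
\begin{equation}
\label{model}
i\frac{\dd\psi}{\dd s}=-(sN+\gamma V)\psi \;,\qquad \gamma=\frac{J}{\sqrt{2\nu}} \;.
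\end{equation}
All results below refer to Eq.~(\ref{model}). At $s=-\infty$ the system is in the state $|MI\rangle$, the only state with $N=0$. We denote the mean value of $N$ at $s=+\infty$ by $N_d$ (the limit exists, see Appendix B) and, following Ref.~\cite{KM}, set
\begin{equation}
\PP_L(x)=1-\frac{2N_d}{L} \;,\qquad x=2\pi\gamma^2=\frac{\pi J^2}{\nu} \;.
\end{equation}
This definition is used for both even and odd $L$.

\section{Landau-Zener tunneling in short rings}
\label{rings}

\subsection{Reduction to two levels}

For $L\le7$ there are at most three doublons. The translationally invariant subspace contains one normalized state $|1\rangle$ with $N=1$ and at most one state $|3\rangle$ with $N=3$. Only four numbers will enter the solution:
\begin{gather*}
a^2=\|V_-|1\rangle\|^2=L \;,\quad b^2=\|V_+|1\rangle\|^2=2(L-3) \;,\\
c^2=\|V_-|3\rangle\|^2 \;,\quad \beta=\langle3|V_+^2|1\rangle \;.
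\end{gather*}
Counting configurations gives $(c^2,\beta)=(3,2\sqrt3)$ for $L=6$ and $(5,6)$ for $L=7$. For $L\le5$ we put $c=\beta=0$.

As in the solution of the bow-tie model \cite{Ostr97}, we use a Laplace transformation in $s^2$. The components of $\psi$ with even and odd $N$ are written as
\begin{equation}
\label{laplace}
\psi_e=\int f\,e^{i\omega s^2/2}\dd\omega \;,\quad
\psi_o=s\int g\,e^{i\omega s^2/2}\dd\omega \;.
\end{equation}
On a contour without boundary terms, Eq.~(\ref{model}) is satisfied if
\begin{displaymath}
(\omega-N)f=\gamma Vg \;,\quad
2i\frac{\dd}{\dd\omega}[(\omega-N)g]=ig+\gamma Vf \;.
\end{displaymath}
The first equation is algebraic and eliminates all even states. The substitution $g=(\omega-N)^{-1/2}k$ then leaves an equation for two components $k=(k_1,k_3)$,
\begin{equation}
\label{keq}
i\frac{\dd k}{\dd\omega}=\epsilon M(\omega)k \;,\qquad \epsilon=\frac{\gamma^2}{2}=\frac{x}{4\pi} \;,
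\end{equation}
where
\begin{align*}
M_{11}&=\frac{1}{\omega-1}\left(\frac{a^2}{\omega}+\frac{b^2}{\omega-2}\right) \;,\\
M_{33}&=\frac{c^2}{(\omega-2)(\omega-3)} \;,\\
M_{13}&=M_{31}=\frac{\beta}{(\omega-2)\sqrt{\omega-1}\sqrt{\omega-3}} \;.
\end{align*}

The matrix $M$ is real and symmetric on the part of the real axis that leads from $\omega=1$ through $0$ and $\infty$ to $\omega=3$. We parametrize this part by $\omega=2-1/\cos\phi$, so that $\phi=0,\pi/3,\pi$ correspond to $\omega=1,0,3$. Then $\sqrt{\omega-1}\sqrt{\omega-3}=-\tan\phi$ and $M_{13}\dd\omega=-\beta\,\dd\phi$. Up to a common phase of $k_1$ and $k_3$, Eq.~(\ref{keq}) becomes
\begin{equation}
\label{two}
i\frac{\dd k}{\dd\phi}=\epsilon\left[\tfrac12\Theta'(\phi)\sigma_z-\beta\sigma_x\right]k \;,
\end{equation}
where $\Theta=\int(M_{11}-M_{33})\dd\omega$ equals
\begin{align}
\Theta={}&-a^2\ln|2\cos\phi-1|+(a^2-b^2)\ln(1-\cos\phi)\notag\\
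&-c^2\ln(1+\cos\phi) \;.
\label{Theta}
\end{align}

Let $q_1$ and $q_3$ be the transition probabilities of the two-level system (\ref{two}) on the intervals $(0,\pi/3)$ and $(\pi/3,\pi)$. They are well defined, since in the interaction picture the only coefficients are the bounded functions $\epsilon\beta e^{\pm i\epsilon\Theta}$. In Appendix A we show that the probabilities $P_n$ to produce $n$ doublons are
\begin{align}
P_0&=p_a^2 \;,\notag\\
P_1&=(1-p_a)(p_a+p_b)(1-q_1) \;,\label{Pn}\\
P_3&=(1-p_a)(1+p_c)\,q_3 \;,\notag
\end{align}
where $p_a=e^{-a^2x/2}$, and similarly for $p_b$ and $p_c$. Normalization gives $N_d=2-2P_0-P_1+P_3$, that is,
\begin{align}
N_d=(1-p_a)\big[&2+p_a-p_b\notag\\
&+(p_a+p_b)q_1+(1+p_c)q_3\big] \;.
\label{Nd}
\end{align}
For $L\le5$ we have $q_1=q_3=0$, and Eq.~(\ref{Pn}) reduces to the known three-level result \cite{Carr86}.

\subsection{The case $L=6$}

For six sites $a^2=b^2=2c^2=6$. The identity
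\begin{displaymath}
(2\cos\phi-1)^2(1+\cos\phi)=1+\cos3\phi
\end{displaymath}
turns Eq.~(\ref{Theta}) into $\Theta=-3\ln(1+\cos3\phi)$. This threefold periodicity makes the problem solvable. With $\sinh\tau=\tan(3\phi/2)$, Eq.~(\ref{two}) takes the Demkov-Kunike form
\begin{displaymath}
i\frac{\dd k}{\dd\tau}=\left(B\tanh\tau\,\sigma_z-\frac{\Omega}{\cosh\tau}\,\sigma_x\right)k \;,
\end{displaymath}
where $B=3\epsilon$ and $\Omega=4\epsilon/\sqrt3$. The interval $(\pi/3,\pi)$ becomes the whole $\tau$ axis, for which the probability of no transition is $\cosh^2(\pi\sqrt{B^2-\Omega^2})/\cosh^2(\pi B)$ \cite{Hioe84}. Hence
\begin{equation}
\label{rho}
q_3=1-\rho^2 \;,\qquad \rho=\frac{\cosh(\sqrt{33}\,x/12)}{\cosh(3x/4)} \;.
\end{equation}

The interval $(0,\pi/3)$ becomes the half-axis $\tau>0$. The two-level Hamiltonian obeys $H(-\tau)=-\sigma_zH(\tau)\sigma_z$. Therefore, if $W$ is the propagator from $0$ to $\tau$, the propagator from $-\tau$ to $\tau$ is $W\sigma_zW^\dagger\sigma_z$. Its diagonal element tends to $1-2q_1$, so that $(1-2q_1)^2=\rho^2$. Continuity in $x$ fixes the sign, $q_1=(1-\rho)/2$. Equation (\ref{Pn}) now gives the entire doublon distribution, and in particular
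\begin{align}
\PP_6=1-\frac{1-e^{-3x}}{3}\Big[&2+e^{-3x}(1-\rho)\notag\\
&+(1+e^{-3x/2})(1-\rho^2)\Big] \;.
\label{P6}
\end{align}
We are not aware of an earlier solution of this five-level problem. For slow sweeps it gives
\begin{equation}
\PP_6\simeq\frac13\exp\left(-\frac{9-\sqrt{33}}{6}\,\frac{\pi J^2}{\nu}\right) \;.
\end{equation}
This confirms the prefactor $2/L$ of Ref.~\cite{KM} for $L=6$ and determines the constant in the exponent.

\subsection{The case $L=7$}

Here we need only the expansion in $x$. Up to an irrelevant constant,
\begin{displaymath}
\Theta=-7\ln\Big|2\cos\frac{3\phi}{2}\Big|-2\ln\Big(2\sin\frac{\phi}{2}\Big)-3\ln\Big(2\cos\frac{\phi}{2}\Big) \;.
\end{displaymath}
This function has zero mean on both intervals. Indeed, each logarithm integrates to zero over $(0,\pi)$. Over $(0,\pi/3)$ the three logarithms integrate to $0$, $-{\rm Cl}_2(\pi/3)$, and ${\rm Cl}_2(2\pi/3)=\frac23{\rm Cl}_2(\pi/3)$, where ${\rm Cl}_2$ is the Clausen function.

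The Dyson series for an interval of length $\ell$ then gives
\begin{equation}
\label{dyson}
q=(\epsilon\beta\ell)^2\left(1-\epsilon^2\langle\Theta^2\rangle\right)-\tfrac13(\epsilon\beta\ell)^4+O(\epsilon^6) \;,
\end{equation}
where $\langle\Theta^2\rangle$ is the mean over that interval. Odd powers are absent because complex conjugation of Eq.~(\ref{two}) reverses the sign of $\epsilon$. Thus
\begin{displaymath}
q_1=\frac{x^2}{4}-u_1x^4+O(x^6) \;,\quad q_3=x^2-u_3x^4+O(x^6) \;.
\end{displaymath}
The Fourier series $\ln|2\sin(\phi/2)|=-\sum_n\cos(n\phi)/n$ and Parseval's identity show that the mean of $\Theta^2$ over $(0,\pi)$ is
\begin{displaymath}
\pi^2\left(\frac{49+4+9}{12}-\frac{28}{72}+\frac{42}{36}-\frac{12}{24}\right)=\frac{49\pi^2}{9} \;.
\end{displaymath}
By Eq.~(\ref{dyson}) this is equivalent to
\begin{equation}
\label{parseval}
2u_1+u_3=85/96 \;.
\end{equation}
Finally, expanding Eq.~(\ref{Nd}) we obtain
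\begin{align}
\frac{N_d}{7}={}&x-\frac32x^2+\frac{23}{12}x^3-\frac94x^4
+\Big(\frac{1589}{480}-u_1-u_3\Big)x^5\notag\\
&-\Big(\frac{1683}{320}-\frac{11}{2}u_1-3u_3\Big)x^6+O(x^7) \;.
\label{N7}
\end{align}
A second relation between $u_1$ and $u_3$ will follow from the next section.

\section{Doublon number in the thermodynamic limit}

\subsection{Convergence and analyticity}

Below $C$ denotes positive absolute constants, which may differ from line to line, and $\alpha$ and $w$ are also positive absolute constants. We shall prove two statements.

(i) The limit $\PP(x)=\lim_{L\to\infty}\PP_L(x)$ exists for all $x\ge0$, and
\begin{equation}
\label{size}
|\PP_L-\PP|\le\delta_L^{\,\alpha L} \;,\qquad \delta_L=\frac{C(1+x)\ln L}{L} \;,
\end{equation}
whenever $\delta_L\le1/2$.

(ii) The functions $\PP$ and $\PP_L$ are analytic at all complex $x$ whose distance from the half-axis $x\ge0$ is less than $w$. For $x\to0$,
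\begin{equation}
\label{order}
\PP(x)-\PP_L(x)=O(x^L) \;.
\end{equation}

For evolution over a finite time, statements of this kind are the basis of linked-cluster expansions \cite{Mall18}. The difficulty here is that the sweep lasts infinitely long. Far from the resonance the pairs still hop with an amplitude of order $\gamma^2/|s|$, whose time integral diverges, so the evolution has no finite light cone.

We therefore introduce an auxiliary problem in which $\gamma$ is replaced by $\gamma\chi(s)$. The function $\chi$ is even, equals one for $|s|\le S$, decreases monotonically to zero at $|s|=2S$, and vanishes beyond. We take it to be a step smoothed by $K+1$ moving averages of width $S/(K+1)$, where $K\ge2$ and $S\ge3$. Then $|\chi^{(j)}|\le[2(K+1)/S]^j$ for $j\le K$. The outcome $\PP_L^\chi$ of this problem has four properties, which are proved in Appendices B and C.

(a) If $x\ge0$, $\Lambda=130\gamma L+10K$, and $S\ge2\Lambda$, then
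\begin{displaymath}
|\PP_L-\PP_L^\chi|\le\Lambda^2(\Lambda/S)^{K-1} \;.
\end{displaymath}

(b) If $x\ge0$ and the bracket below is at most $1/2$, then
\begin{displaymath}
|\PP_{L+1}^\chi-\PP_L^\chi|\le[C(1+x)L^{-1}\ln S]^{\alpha L} \;.
\end{displaymath}

(c) $\PP_L^\chi$ is an entire function of $x$, and
\begin{displaymath}
\ln|\PP_L^\chi|\le CL\,|{\rm Im}\,x|\ln S+C_xL \;,
\end{displaymath}
where $C_x$ depends only on $x$ and is bounded on bounded sets.

(d) For fixed $\chi$ the coefficient of $x^n$ in $\PP_L^\chi$ is the same for all $L>n$.

Let $\chi_L$ be the function with $K=L+1$ and $S=L^3$. If the constant in $\delta_L$ is large, the condition $\delta_L\le1/2$ implies that $L$ is large and $x\le L$. For every ring of at most $L+1$ sites we then have $\Lambda\le CL^{3/2}$, and the error in (a) is below $L^{-L}$. Combining this with (b), where we may assume $\alpha\le1$, we get
\begin{displaymath}
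|\PP_{L+1}-\PP_L|\le2L^{-L}+\delta_L^{\,\alpha L}\le3\delta_L^{\,\alpha L} \;.
\end{displaymath}
Since $\delta_L$ decreases with $L$, these differences are dominated by a geometric series. Summing it and enlarging $C$ proves (i).

To prove (ii), consider the entire functions $Q_L=\PP_L^{\chi_L}$, which tend to $\PP$ for $x\ge0$. Fix $x_0\ge0$. For sufficiently large $L$, the preceding estimates and property (c) give
\begin{align*}
|Q_{L+1}-Q_L|&\le L^{-\alpha L/2} \;, & &x_0\le x\le x_0+1 \;,\\
|Q_{L+1}-Q_L|&\le L^{CL} \;, & &|x-x_0|\le1 \;.
\end{align*}
Neither exponent depends on $x_0$. Let $\mu(x)$ be the harmonic measure of the slit $[x_0,x_0+1]$ in the slit disc $|x-x_0|<1$. The two-constants theorem \cite{Rans95}, i.e., the maximum principle for the logarithm of the modulus, yields
\begin{displaymath}
\ln|Q_{L+1}-Q_L|\le\left[-\frac{\alpha}{2}\mu+C(1-\mu)\right]L\ln L \;.
\end{displaymath}
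The function $\mu$ depends only on $x-x_0$ and tends to one as $x\to x_0$. Hence the bracket is below $-\alpha/4$ in a disc $|x-x_0|\le w$ with an absolute radius $w$. In this disc $Q_L$ converges uniformly. The limit is therefore analytic, and the Taylor coefficients converge as well.

For a fixed ring of $L'$ sites the same argument applies to the sequence $\PP_{L'}^{\chi_L}$, which tends to $\PP_{L'}$ as $L\to\infty$. By (d), the two sequences have equal coefficients of $x^n$ for $n<L'\le L$. This proves Eq.~(\ref{order}).

\subsection{Diabatic and intermediate regimes}

According to Eq.~(\ref{order}), the closed expression (\ref{P6}) describes the infinite lattice through $x^5$. Using $\rho=1-x^2/6+31x^4/864+O(x^6)$ we find
\begin{displaymath}
\frac{N_d}{6}=x-\frac32x^2+\frac{23}{12}x^3-\frac94x^4+\frac{21557}{8640}x^5+O(x^6) \;.
\end{displaymath}
The first four terms coincide with those of Eq.~(\ref{N7}) and with those of Eq.~(\ref{Nd}) for $L=5$. This is a nontrivial check, because Sec.~\ref{rings} makes no use of Eq.~(\ref{order}).

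The fifth-order terms for $L=6$ and $L=7$ must also coincide, whence $u_1+u_3=1409/1728$. Together with Eq.~(\ref{parseval}) this gives $u_1=121/1728$ and $u_3=161/216$, which fixes the sixth-order term of Eq.~(\ref{N7}). Thus, for the infinite lattice,
\begin{align}
\PP={}&1-2x+3x^2-\frac{23}{6}x^3+\frac92x^4\notag\\
&-\frac{21557}{4320}x^5+\frac{45587}{8640}x^6+O(x^7) \;.
\label{series}
\end{align}
For the Hamiltonian (\ref{BH}) the initial slope is twice that of the formula $e^{-x}$ printed in Ref.~\cite{KM}. The corrected exponential $e^{-2x}$ fails at the second order.

Statement (ii) also carries the expansion beyond the diabatic regime. We use an exponential change of variable, which is familiar from series for random sequential adsorption \cite{Bara89}. The map $x=-\lambda\ln(1-y)$ sends the disc $|y|<1$ into the half-strip ${\rm Re}\,x>-\lambda\ln2$, $|{\rm Im}\,x|<\pi\lambda/2$. For $0<\lambda\le w/2$ this half-strip lies in the domain of analyticity. Consequently,
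\begin{equation}
\label{global}
\PP(x)=\sum_{n=0}^\infty t_n\left(1-e^{-x/\lambda}\right)^n \quad\text{for all } x\ge0 \;,
\end{equation}
where $t_n$ is the coefficient of $y^n$ in $\PP_L(-\lambda\ln(1-y))$ for any $L>n$. The fast-sweep coefficients therefore determine the doublon density at every rate. In particular, no singularity separates the diabatic regime from the adiabatic one, although the sweep crosses a quantum critical point.

\subsection{Adiabatic regime}

For slow sweeps we adapt an argument of Mbeng, Fazio, and Santoro \cite{Mben19}, who bounded the residual energy of finite-depth annealing circuits by passing to a frustrated ring. In our case a ring of odd length holds at most $(L-1)/2$ doublons, so that $\PP_L\ge1/L$ at any rate.

Take the smallest odd $L\ge C'(1+x)\ln(2+x)$. If the absolute constant $C'$ is large enough, then $\delta_L\le1/2$ and $2^{-\alpha L}\le1/(2L)$. Equation (\ref{size}) gives $\PP\ge1/(2L)$, i.e.,
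\begin{equation}
\label{slow}
\PP(x)\ge\frac{1}{C(1+x)\ln(2+x)} \;.
\end{equation}
Thus the density of defects in the infinite lattice cannot vanish faster than $\nu/\ln(1/\nu)$. Up to the logarithm, the estimate $\PP\sim\nu$ of Ref.~\cite{KM} holds as a lower bound.

\section{Conclusions}

We have analyzed the linear sweep of a tilted Mott insulator through the first resonance, within the resonant subspace. For finite systems the central result is the exact solution (\ref{P6}). For the infinite lattice the central results are the expansion (\ref{series}), which is exact through the twelfth order in $J$, and its continuation (\ref{global}) to arbitrary rates. The estimate (\ref{size}) accounts for the rapid convergence with system size that was observed numerically for fast sweeps \cite{KM}. The same formulas give the number of excitations in a ring of Rydberg atoms with perfect nearest-neighbor blockade.

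Two questions are left open. We have not evaluated the constants $C$, $\alpha$, and $w$, so the admissible range of $\lambda$ in Eq.~(\ref{global}) is not known numerically. For $\nu\to0$ we have proved only the lower bound (\ref{slow}). It is consistent with the expected law $\PP\sim\nu^{1/2}$ \cite{Kolo12}, but does not establish it.

\section{Appendix A}

In this appendix we derive Eq.~(\ref{Pn}). All branches are fixed by $-\pi<\arg(\omega-j)<0$, $j=0,\ldots,3$, in the lower half-plane and are continued from there. At the origin the only singular entry of $M$ is $M_{11}\simeq-a^2/\omega$, so Eq.~(\ref{keq}) has the solution
\begin{displaymath}
k=\omega^{i\epsilon a^2}\left[(1,0)+O(\omega)\right] \;.
\end{displaymath}
It is regular at infinity, where $M=O(\omega^{-2})$.

We insert this solution in Eq.~(\ref{laplace}) and integrate along the ray $\arg\omega=\vartheta$, taking $\arg s=\pi/4-\vartheta/2$ so that the exponential decays. The MI component of $f$, which is $\gamma ag_1/\omega$, behaves as $\omega^{-1+i\epsilon a^2}$. The integral is therefore understood as the integral over a loop around the ray, divided by the constant factor that relates the two for integrable powers. No boundary terms arise.

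Increasing $\vartheta$ from $-3\pi/2$ to $\pi/2$ continues the solution from $s<0$ to $s>0$. At $\vartheta=0$ the contour catches on the points $j=1,2,3$. The final contour consists of the ray $\vartheta=\pi/2$ and three loops around vertical cuts, on which $\arg(\omega-j)$ runs from $-3\pi/2$ to $\pi/2$.

By Watson's lemma, a term $(\omega-j)^{z-1}$ contributes to the integral an amount of order $|s|^{-2{\rm Re}\,z}$. The point $\omega=0$ thus contributes in the limit only to the MI amplitude,
\begin{displaymath}
|\psi_0|^2\to\gamma^2a^2|\Gamma(i\epsilon a^2)|^2e^{-2\epsilon a^2\vartheta}
=\frac{4\pi\,p_a^{1/2+\vartheta/\pi}}{1-p_a} \;.
\end{displaymath}
For $\vartheta=-3\pi/2$ there is no other contribution. Hence the solution starts in the MI state, and
\begin{equation}
\label{norm}
\|\psi\|^2=\frac{4\pi}{p_a(1-p_a)} \;.
\end{equation}
The value $\vartheta=\pi/2$ gives $P_0=p_a^2$.

The local exponents at $\omega=2$ are imaginary, because $2\beta\le b^2+c^2$, so this point does not contribute to the limit of $\psi_o$. Near $j=1,3$ we have
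\begin{displaymath}
g_j=\kappa_j(\omega-j)^{-1/2+iy_j}+O(1) \;,
\end{displaymath}
with $y_1=\epsilon(b^2-a^2)$ and $y_3=-\epsilon c^2$, while the other component of $g$ is bounded. Hankel's integral gives
\begin{align*}
|\psi_j|^2&\to2|\kappa_j|^2\,|\Gamma(\tfrac12+iy_j)|^2e^{-\pi y_j}(1+e^{2\pi y_j})^2\\
&=4\pi|\kappa_j|^2(1+e^{2\pi y_j}) \;,
\end{align*}
where $e^{2\pi y_1}=p_a/p_b$ and $e^{2\pi y_3}=p_c$.

The moduli of $\kappa_j$ follow from the unitary evolution (\ref{two}). On the segment from $0$ to $1$ we have $\arg\omega=0$, so $\|k\|=1$ and $|k_1|^2\to1-q_1$. Since $\arg(\omega-1)=-\pi$ there, $|\kappa_1|^2=(1-q_1)p_b/p_a$. The path from $0$ through infinity to $3$ starts with $\arg\omega=-\pi$, so $\|k\|^2=1/p_a$ on it. It ends with $\arg(\omega-3)=0$, so $|\kappa_3|^2=q_3/p_a$. Dividing $|\psi_j|^2$ by the norm (\ref{norm}) we obtain Eq.~(\ref{Pn}).

\section{Appendix B}

Here we prove property (a) by an adiabatic iteration of the type used in Refs.~\cite{Berr87,Aban17}. The argument applies both to $\chi$ and to the function $\chi\equiv1$. Throughout, $|s|\ge S\ge2\Lambda$.

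For an operator function $R(s)$ define
\begin{displaymath}
|R|_n=\sum_{i=0}^n\frac{\|R^{(i)}(s)\|}{i!} \;.
\end{displaymath}
This seminorm is submultiplicative, and $|R'|_{n-1}\le n|R|_n$. Also $|1/s|_n\le2/|s|$ and $|\chi|_K\le2$. With $R_\theta=e^{i\theta N}Re^{-i\theta N}$ we set
\begin{displaymath}
\bar R=\int_0^{2\pi}\!R_\theta\frac{\dd\theta}{2\pi} \;,\quad
I(R)=i\int_0^{2\pi}\!(\theta-\pi)R_\theta\frac{\dd\theta}{2\pi} \;.
\end{displaymath}
Since $N$ has an integer spectrum, $[N,\bar R]=0$ and $[N,I(R)]=R-\bar R$. Moreover, $|\bar R|_n\le|R|_n$ and $|I(R)|_n\le\frac{\pi}{2}|R|_n$.

Suppose that after $j$ steps the Hamiltonian is $-sN+D_j+R_j$ with $[N,D_j]=0$. Initially $D_0=0$ and $R_0=-\gamma\chi V$. The unitary transformation $\psi\to e^{A_j}\psi$ with $A_j=-I(R_j)/s$ gives $D_{j+1}=D_j+\bar R_j$ and
\begin{align*}
R_{j+1}={}&(E_1-1)(D_j+R_j)\\
&+\int_0^1\left[iE_uA_j'-(E_u-1)(R_j-\bar R_j)\right]\dd u \;,
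\end{align*}
where $E_uX=e^{uA_j}Xe^{-uA_j}$. We claim that
\begin{displaymath}
r_j\equiv|R_j|_{K-j}\le2\gamma L\,(\Lambda/|s|)^j \;.
\end{displaymath}
For $j=0$ this follows from $\|V\|\le L$. If it holds up to $j$, then $|D_j|\le4\gamma L$ and $|A_j|\le\pi r_j/|s|\le1/2$, both in the seminorm of order $K-j$. Therefore $|(E_u-1)X|\le4|A_j||X|$ and $|E_uX|\le3|X|$, and
\begin{displaymath}
r_{j+1}\le(40\gamma L+3K)\frac{\pi r_j}{|s|}\le\frac{\Lambda}{|s|}r_j \;,
\end{displaymath}
which completes the induction.

Let $Y=e^{A_{K-1}}\cdots e^{A_0}$, which tends to one as $|s|\to\infty$. In this frame the propagator over either of the regions $|s|\ge S$ differs in norm from a unitary operator commuting with $N$ by at most
\begin{displaymath}
\eta=\int_S^\infty\!2\gamma L(\Lambda/s)^K\dd s\le2\gamma L\Lambda(\Lambda/S)^{K-1} \;.
\end{displaymath}
Such an operator changes $|MI\rangle$ only by a phase and does not change the mean of $N$. Consequently the final mean of $1-2N/L$ lies within $4\eta$ of its mean in the state
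\begin{displaymath}
Y(S)\,W(S,-S)\,Y^\dagger(-S)|MI\rangle \;,
\end{displaymath}
where $W$ is the propagator of Eq.~(\ref{model}). For $\chi\equiv1$ the value of $S$ is arbitrary, so this proves that the limit defining $N_d$ exists. The displayed state is the same for $\chi$ and for $\chi\equiv1$, because the two functions agree on $[-S,S]$ together with their first $K$ derivatives. Hence $|\PP_L-\PP_L^\chi|\le8\eta$, which implies (a).

\section{Appendix C}

It remains to prove properties (b), (c), and (d). We regard the operators as acting on $L$ unconstrained two-level sites, since the dynamics itself preserves the constraint. In the interaction picture the Hamiltonian is $-\gamma\sum_lh_l$, where
\begin{displaymath}
h_l=\chi(s)\left(e^{-is^2/2}d_l^\dagger+h.c.\right) \;.
\end{displaymath}
Let $W$ be its propagator from $-2S$ to $2S$. By translation invariance,
\begin{displaymath}
\PP_L^\chi=\langle MI|W^{-1}(1-2m_0)W|MI\rangle \;.
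\end{displaymath}
This expression is entire in $\gamma$. Conjugation by $(-1)^N$ shows that it is even, so it is entire in $x$.

We begin with (d). The term of order $\gamma^{2n}$ is a sum of time integrals of the nested commutators $[h_{l_{2n}},\ldots[h_{l_1},m_0]\ldots]$. The operators $h_l$ on distinct non-adjacent sites commute, and only $h_0$ fails to commute with $m_0$. The sites $l_j$ of a nonzero term therefore form an arc containing $0$. Its mean in the MI state vanishes unless each of these sites is flipped an even number of times, so the arc has at most $n$ sites. For $L>n$ the arc does not close and the sites outside it stay empty. The list of terms and their values are then independent of $L$.

For (b) and (c) we remove the oscillating coupling by a local transformation. Define
\begin{displaymath}
\Phi(s)=\int_{\pm\infty}^s\chi(u)e^{-iu^2/2}\dd u \;,\quad G_l=\Phi\,d_l^\dagger+h.c. \;,
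\end{displaymath}
where the sign is that of $s$. Then $G_l'=h_l$ for $s\ne0$, and $\Phi=0$ for $|s|\ge2S$. Integration by parts gives $|\Phi|\le2/|s|$, because $\chi(u)/u$ is monotonic on each half-axis. It follows that $|\Phi|\le6/(1+|s|)$ and
\begin{equation}
\label{Phi}
\int|\Phi|\,\dd s\le C\ln S \;,\qquad \int|\Phi|^2\dd s\le C \;.
\end{equation}

Let $Z(s)=\prod_le^{-i\gamma G_l}$. The factors are arranged in layers of commuting gates: even sites, odd sites, and, for odd $L$, one extra site farthest from $0$. After the transformation $\psi\to Z\psi$ the Hamiltonian is $\sum_l\tilde h_l$, where
\begin{displaymath}
\tilde h_l=-\gamma Zh_lZ^{-1}+\gamma\int_0^1\!Z_le^{-iu\gamma G_l}h_le^{iu\gamma G_l}Z_l^{-1}\dd u
\end{displaymath}
and $Z_l$ is the product of the factors to the left of the $l$th one. Only a bounded number of gates contributes to $\tilde h_l$, which acts within distance seven of site $l$. The terms linear in $\gamma$ cancel.

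For real $\gamma$ each gate is unitary and differs from one by at most $\gamma|\Phi|$. Hence
\begin{equation}
\label{real}
\|\tilde h_l\|\le C\gamma^2|\Phi| \;.
\end{equation}
For complex $\gamma$ we expand the gates. The coefficient of $\gamma^2$ in $\tilde h_l$ is Hermitian and has norm at most $C|\Phi|$, while all higher terms contain at least two factors of $\Phi$ or $\Phi^*$. Hence
\begin{equation}
\label{complex}
\|\tilde h_l-\tilde h_l^\dagger\|\le C|{\rm Im}\,x||\Phi|+C_x|\Phi|^2 \;.
\end{equation}
At the end points $Z(\pm2S)=1$. The jump of $\Phi$ at $s=0$ inserts the operator $Z(+0)Z^{-1}(-0)$. It consists of at most six layers of gates and can be regarded as an additional local evolution of integrated strength at most $C|\gamma|$.

The growth of a norm is controlled by the anti-Hermitian part of the Hamiltonian. Equations (\ref{Phi}) and (\ref{complex}) therefore give $\ln\|W^{\pm1}\|\le CL|{\rm Im}\,x|\ln S+C_xL$, which proves (c).

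For (b) we use the Lieb-Robinson bound for interactions of finite range \cite{Lieb72,Haah18} in the following form. Suppose there is one term of bounded range per site, with norm at most $v(s)$, and let $T=\int v\,\dd s$. Then deleting all terms farther than $r$ from site $0$ changes $W^{-1}m_0W$ in norm by at most $(CT)^n/n!$, where $n=\lfloor r/C\rfloor$. In our case Eqs.~(\ref{Phi}) and (\ref{real}) give $T\le C(1+x)\ln S$, including the jump. The transformed Hamiltonians of the rings with $L$ and $L+1$ sites coincide within the distance $r=L/2-10$ of site $0$. Applying the bound to both rings and using $n!\ge(n/e)^n$ we obtain (b).

\end{document}
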